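\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\e}{\epsilon}
\newcommand{\mlufl}{\textsf{MLUFL}}
\newcommand{\ufl}{\textsf{UFL}}
\newcommand{\mgl}{\textsf{MGL}}
\newcommand{\gst}{\textsf{GST}}

\title{Facility Location with Client Latencies:\\ A Tight $\ln m$-Approximation Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{minimum-latency uncapacitated facility location} (\mlufl) problem, we open some of $n$ facilities, activate them along a path from a depot, and assign each of $m$ clients to an open facility. We pay the opening costs, the connection costs, and the time that each client waits for its facility. Chakrabarty and Swamy introduced the problem and gave an $O(\log n\max\{\log n,\log m\})$-approximation.

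We give a deterministic polynomial-time $\ln m$-approximation, for all $m\ge3$ and all $n$. This is optimal, including the leading constant, since a ratio of $(1-\e)\ln m$ is NP-hard to achieve. More precisely, for every fixed $\e>0$ and $m\geq 8$, we find a solution of cost at most
$F^*\ln m+C^*+\bigl(\e\ln\min\{n,m\}+O(1)\bigr)L^*$,
where $F^*$, $C^*$ and $L^*$ are the opening, connection and latency costs of any feasible solution. The ratio $\ln m$ extends to weighted latencies, to several vehicles, and to the $\mathcal L_p$-norm of the latencies for every fixed integer $p$.
\end{abstract}

\section{Introduction}

In uncapacitated facility location (\ufl), a facility can serve its clients as soon as it has been paid for. In many distribution systems it must first be reached by a supply vehicle, so the choice of facilities interacts with the order in which they are visited. Chakrabarty and Swamy~\cite{CS} captured this interaction in the \emph{minimum-latency uncapacitated facility location} (\mlufl) problem.

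An instance consists of a set $\F$ of $n$ facilities with opening costs $f_i\ge0$, a set $\D$ of $m$ clients with connection costs $c_{ij}\in[0,\infty]$, a depot $r$, and a time metric $d$ on $\F\cup\{r\}$. The connection costs need not be metric. A solution opens a set $F\subseteq\F$, visits it by a path $P$ from $r$, and assigns every client $j$ to some $\phi(j)\in F$. It costs
\[
\sum_{i\in F}f_i+\sum_{j\in\D}c_{\phi(j)j}+\sum_{j\in\D}t_j,
\]
where $t_j$ is the distance from $r$ to $\phi(j)$ along $P$. We call the three sums the opening, connection and latency costs.

The problem has two sources of hardness. When travel times are negligible, it is non-metric \ufl, which contains set cover. When facilities are free and $c_{ij}\in\{0,\infty\}$, it is the \emph{minimum group latency} (\mgl) problem, a close relative of group Steiner tree (\gst). Each source forces a roughly logarithmic loss. For \gst, the losses due to covering and to routing multiply~\cite{HK}, and one might expect the same here. We show that \mlufl{} has the same approximation threshold as set cover.

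\paragraph{Our results and techniques.}
The main theorem of~\cite{CS} is a randomized $O(\log n\max\{\log n,\log m\})$-approximation, which to our knowledge is the best ratio published for \mlufl. We obtain a deterministic polynomial-time $\max\{1,\ln m\}$-approximation (Corollary~\ref{cor:main}). Unless $\mathrm{P}=\mathrm{NP}$, the factor $\ln m$ cannot be replaced by $(1-\e)\ln m$ for any fixed $\e>0$.

The ratio follows from a bound that treats the three costs separately (Theorem~\ref{thm:main}). For every integer $b\ge2$, in time $(\text{input size})^{O(b^2)}$ we find a solution of cost at most
\[
\max\{2,\ln m\}\,F^*+C^*+O\bigl(1+\log_b\min\{n,m\}\bigr)L^*,
\]
where $F^*,C^*,L^*$ are the costs of an arbitrary feasible solution. Already $b=2$ gives an $O(\log m)$-approximation. The sharp ratio uses a very large constant $b$, so its interest is theoretical. Our bounds compare against integral solutions and say nothing about the integrality gap of the LP in~\cite{CS}.

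The algorithm (Section~\ref{sec:alg}) builds many routes and lets them share the vehicle at different speeds. It chooses the slowest route first, and each later route lowers the amounts that the clients currently pay. To choose a route, we maximize a submodular saving minus the opening costs. Routing limits us to a logarithmically small fraction $\rho$ of the saving offered by the optimal route. The key point is that we can then also be charged only about a $\rho$ fraction of its opening cost (Theorem~\ref{thm:pc}). This is what keeps the two logarithms from multiplying.

Section~\ref{sec:search} proves this prize-collecting guarantee using \emph{history search}, a method of Hajiaghayi and Yun~\cite{HY} and Belgi and Nutov~\cite{BN}. Lemma~6 of~\cite{BN} loses a factor $O(\log N)$ over $N$ steps, and would suffice for our $O(\log m)$ ratio. For the sharp ratio, the constant in front of $\log N$ must be made arbitrarily small, so we prove a version with loss $O(1+\log_bN)$. Section~\ref{sec:ext} treats more general latency costs and several vehicles. All upper bounds in the paper are proved from scratch.

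\paragraph{Related work.}
Hochbaum~\cite{Hoch} gave a logarithmic approximation for non-metric \ufl, and Young~\cite{Young} showed that the logarithm need only multiply the opening cost. Blum et al.~\cite{Blum} gave the first constant approximation for minimum latency; we use their device of concatenating tours of doubling lengths. The algorithm of~\cite{CS} for \mlufl{} rounds a time-indexed LP using tree embeddings~\cite{FRT} and the \gst{} rounding of Garg, Konjevod and Ravi~\cite{GKR}. For \mgl{} it gives ratio $O(\log^2n)$, as does independent work of Gupta, Nagarajan and Ravi~\cite{GNR}.

Chekuri and P\'al~\cite{CP} gave a quasi-polynomial logarithmic approximation for submodular orienteering, and observed that a recursion of higher arity trades time for ratio. Polynomial-time progress is very recent. Rohwedder~\cite{Roh} obtained a subpolynomial ratio for that problem. Chen and Zhu~\cite{CZ} removed almost a logarithmic factor from the ratio for \gst, and Hajiaghayi and Yun~\cite{HY} reached $O(\log n\log m)$ for $m$ groups. The closest work to ours is that of Belgi and Nutov~\cite{BN}. They give a polynomial-time logarithmic approximation for submodular orienteering, and ratio $O(\log\min\{n,m\})$ for a latency problem that includes \mgl. These results do not involve opening costs. If opening costs are treated as a second orienteering budget, each route may spend the whole budget for a logarithmically small share of the clients, which leads to a product of two logarithms.

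Our outer loop is a form of greedy augmentation~\cite{GK,CG}, with the changing weights of the distorted greedy method~\cite{Feld,HFWK}.

\section{A tight approximation algorithm for \mlufl}\label{sec:alg}

All finite input numbers are rational. After scaling them by a common factor, we may assume that $d$ is integral; let $d_{\max}$ be its largest value. We also assume that the instance has a solution of finite cost. Fix an integer $b\ge2$, and put
\[
N=\max\{2,\min\{n,m\}\},\qquad K=\lceil\log_bN\rceil,\qquad \alpha=20K+8 .
\]
For the analysis, fix any feasible \emph{reference solution}, with opening, connection and latency costs $F^*,C^*,L^*$. Closing unused facilities and shortcutting increases none of these, so we may assume that it opens at most $N$ facilities.

Let $\TS$ consist of $0$ and the powers $(1+1/N)^h$, $h=0,1,\dots$, up to the first one that is at least $3Nd_{\max}$. A \emph{stop} is a pair $(i,\tau)\in\F\times\TS$ with $\tau\ge d_{ri}$. The set $V$ of stops has polynomial size. Write $(i,\tau)\preceq(i',\tau')$ if $\tau+d_{ii'}\le\tau'$. This relation is transitive. A \emph{route} is a sequence $v_1\preceq v_2\preceq\cdots$ of distinct stops, which we also regard as a set. A vehicle that follows a route from $r$ reaches the facility of each stop $(i,\tau)$ by time $\tau$.

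\begin{claim}\label{cl:ref}
There is a route $O^*$ with exactly one stop $(i,\tau)$ for each facility $i$ of the reference solution, where $\tau$ is at most three times the activation time of $i$.
\end{claim}
\begin{proof}
Let the reference path be $r=i_0,i_1,i_2,\dots$, and let it reach $i_h$ at time $T_h\le Nd_{\max}$. Put $\tau_0=0$, and round $\tau_{h-1}+d_{i_{h-1}i_h}$ up to $\TS$ to get $\tau_h$. The number being rounded is either $0$ or at least $1$, so it grows by a factor of at most $1+1/N$. By induction, $T_h\le\tau_h\le(1+1/N)^hT_h\le3T_h$, and in particular the rounding stays within $\TS$.
\end{proof}

\begin{claim}\label{cl:mix}
Suppose we are given a list of routes, each with a \emph{slowdown} $\sigma>0$, such that the values $1/\sigma$ sum to at most $1$. In polynomial time we can find one path from $r$ that, for each stop $(i,\tau)$ on a route of slowdown $\sigma$, reaches $i$ by time $8\sigma\tau$.
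\end{claim}
\begin{proof}
First visit all stops with $\tau=0$, which takes no time. In phase $h=0,1,\dots$, take each route in turn, follow it through its stops with $\sigma\tau\le2^h$, and return to $r$. Phase $h$ takes time at most $\sum 2\cdot2^h/\sigma\le2^{h+1}$. A stop with $\tau>0$ has $\sigma\tau\ge1$, so it is visited in a phase with $2^h\le2\sigma\tau$. That phase ends by time $2^{h+2}\le8\sigma\tau$. Finally, shortcut repeated visits.
\end{proof}

\subsection{A $\ln m$-approximation algorithm}

We begin with the idea. Each client holds a price $\pi_j$, which bounds what it pays under its current assignment. Initially it pays for a private facility on a very slow route. We then add routes of decreasing slowdown. The route with index $\ell$ recovers about a $3/\ell$ fraction of the saving that $O^*$ would give at the same slowdown. The influence of this route on the final prices decays like $\ell^{-4}$, while its slowdown grows only like $\ell^2$, so the latency terms form a convergent series. The opening costs form a harmonic series with sum at most $\ln m$.

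The routes are supplied by the following theorem, which we prove in Section~\ref{sec:search}. It uses no property of $\preceq$ other than transitivity. For a function $a$ on stops, we write $a(S)=\sum_{v\in S}a(v)$.

\begin{theorem}\label{thm:pc}
Let $g$ be a monotone submodular function on $V$ with $g(\emptyset)=0$, let $a(v)\ge0$ for $v\in V$, and let $0<\rho<1/\alpha$. With $(N|V|)^{O(b^2)}$ operations and evaluations of $g$, one can deterministically find a route $S$ such that
\[
g(S)-a(S)\ \ge\ \rho\,g(O)-\frac{\rho}{1-\alpha\rho}\,a(O)
\qquad\text{for every route $O$ with at most $N$ stops.}
\]
\end{theorem}

Put $\ell_0=36\alpha$. For integers $\ell\ge\ell_0$, define
\[
\mu_\ell=\Bigl(\frac{\ell_0}{\ell}\Bigr)^3,\qquad
\rho_\ell=1-\frac{\mu_{\ell+1}}{\mu_\ell}\le\frac3{\ell+1},\qquad
\sigma_\ell=\frac{2\ell(\ell+1)}{\ell_0}.
\]
Let $\ell_1$ be the least $\ell\ge\ell_0$ with $\mu_\ell\le3/m$. Note that $\alpha\rho_\ell\le\frac12$ and $\sum_{\ell\ge\ell_0}1/\sigma_\ell=\frac12$.

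\medskip\hrule
\begin{algorithm}\label{alg:main}
Run the following for every $I\subseteq\F$ with $|I|\le3$, and return the cheapest solution found. Let $f'_i=0$ for $i\in I$, and $f'_i=f_i$ otherwise. A stop $(i,\tau)$ has cost $f'_i$.
\begin{enumerate}
\item[A1.] Assign each client $j$ to a stop $(i,\tau)$ minimizing $f'_i+c_{ij}+16m\tau$, and let $\pi_j$ be this minimum. This stop forms the \emph{private route} of $j$, with slowdown $2m$.
\item[A2.] For $\ell=\ell_1-1,\ell_1-2,\dots,\ell_0$, do the following.
\begin{enumerate}
\item[A2.1.] The \emph{offer} of a stop $v=(i,\tau)$ to client $j$ is $o_j(v)=c_{ij}+8\sigma_\ell\tau$. Define
\[
g_\ell(S)=\mu_\ell\sum_{j}\max\Bigl(\{0\}\cup\{\pi_j-o_j(v):v\in S\}\Bigr).
\]
\item[A2.2.] Apply Theorem~\ref{thm:pc} with $g_\ell$, $f'$ and $\rho_\ell$ to get a route $S_\ell$. Give it slowdown $\sigma_\ell$.
\item[A2.3.] Reassign every client $j$ whose best offer in $S_\ell$ is below $\pi_j$ to the stop making that offer, and lower $\pi_j$ to the offer.
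\end{enumerate}
\item[A3.] Combine all routes by Claim~\ref{cl:mix}. Open the facilities to which clients are assigned, and shortcut the others.
\end{enumerate}
\end{algorithm}
\hrule\medskip

\paragraph{Analysis.}
Each $g_\ell$ is a sum of maxima of nonnegative weights, so it is monotone and submodular. The reciprocals of the slowdowns sum to at most $m\cdot\frac1{2m}+\frac12=1$. Thus the algorithm is well defined. It makes $O(n^3\ell_0m^{1/3})$ calls to Theorem~\ref{thm:pc}, on numbers of polynomial length.

Consider the run in which $I$ consists of the three most expensive facilities of the reference solution, or all of them if there are fewer than three. Let $F_0=\sum_{i\in I}f_i$ and $F_1=F^*-F_0=f'(O^*)$. Every reference facility has $f'_i\le F_0/3$. Let $\Pi_{\ell_1}$ be the value of $\sum_j\pi_j$ after step A1, and let $\Pi_\ell$ be its value after round $\ell$. Lemma~\ref{lem:round} gives an inequality that telescopes over the rounds, and Lemma~\ref{lem:sums} bounds the resulting sums.

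\begin{lemma}\label{lem:round}
We have $\mu_{\ell_1}\Pi_{\ell_1}\le F_0+\mu_{\ell_1}C^*+144L^*$. For $\ell_0\le\ell<\ell_1$,
\begin{equation}\label{eq:round}
f'(S_\ell)+\mu_\ell\Pi_\ell\le\mu_{\ell+1}\Pi_{\ell+1}
+(\mu_\ell-\mu_{\ell+1})(C^*+24\sigma_\ell L^*)+\frac{\rho_\ell}{1-\alpha\rho_\ell}F_1 .
\end{equation}
\end{lemma}
\begin{proof}
In step A1, each client could choose the stop of $O^*$ at its reference facility. By Claim~\ref{cl:ref}, $\Pi_{\ell_1}\le mF_0/3+C^*+48mL^*$. The first assertion follows from $\mu_{\ell_1}\le3/m$.

The same stops show that $g_\ell(O^*)\ge\mu_\ell(\Pi_{\ell+1}-C^*-24\sigma_\ell L^*)$. Also $g_\ell(S_\ell)=\mu_\ell(\Pi_{\ell+1}-\Pi_\ell)$. So Theorem~\ref{thm:pc} gives
\[
\mu_\ell(\Pi_{\ell+1}-\Pi_\ell)-f'(S_\ell)\ge
\rho_\ell\mu_\ell(\Pi_{\ell+1}-C^*-24\sigma_\ell L^*)-\frac{\rho_\ell}{1-\alpha\rho_\ell}F_1 .
\]
Substituting $\rho_\ell\mu_\ell=\mu_\ell-\mu_{\ell+1}$ and rearranging yields \eqref{eq:round}.
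\end{proof}

\begin{lemma}\label{lem:sums}
With both sums taken over $\ell_0\le\ell<\ell_1$,
\[
\sum_\ell\frac{\rho_\ell}{1-\alpha\rho_\ell}\le\ln m
\qquad\text{and}\qquad
\sum_\ell(\mu_\ell-\mu_{\ell+1})\sigma_\ell\le12\ell_0 .
\]
\end{lemma}
\begin{proof}
We may assume $\ell_1>\ell_0$. Then $\mu_{\ell_1-1}>3/m$, so $\ln(1/\mu_{\ell_1})\le\ln(m/3)+3/\ell_0$. We have $\rho_\ell/(1-\alpha\rho_\ell)\le\rho_\ell+2\alpha\rho_\ell^2$ and $\rho_\ell\le\ln(\mu_\ell/\mu_{\ell+1})$. Hence the first sum is at most
\[
\ln\frac1{\mu_{\ell_1}}+18\alpha\sum_{\ell\ge\ell_0}\frac1{(\ell+1)^2}
\le\ln m-\ln3+\frac3{\ell_0}+\frac12\le\ln m .
\]
The second sum is at most $\sum_{\ell\ge\ell_0}\frac3{\ell+1}\mu_\ell\sigma_\ell=6\ell_0^2\sum_{\ell\ge\ell_0}\ell^{-2}\le12\ell_0$.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $b\ge2$, Algorithm~\ref{alg:main} runs in deterministic time $(\text{input size})^{O(b^2)}$. For every feasible solution with costs $F^*,C^*,L^*$, its output costs at most
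\[
\max\{2,\ln m\}\,F^*+C^*+3\cdot10^5\,\lceil\log_bN\rceil\,L^* .
\]
\end{theorem}
\begin{proof}
By Claim~\ref{cl:mix}, the final price of a client covers its connection and latency costs. If the client is still on its private route, the price also covers the $f'$-cost of its facility. So the output costs at most $F_0+\sum_\ell f'(S_\ell)+\Pi_{\ell_0}$. Sum \eqref{eq:round} over $\ell$, and use $\mu_{\ell_0}=1$ and the two lemmas. The cost is at most
\[
F_0+\bigl(F_0+\mu_{\ell_1}C^*+144L^*\bigr)+(1-\mu_{\ell_1})C^*+288\ell_0L^*+F_1\ln m .
\]
Since $\ell_0\le1008K$, the coefficient of $L^*$ is at most $3\cdot10^5K$.
\end{proof}

\begin{corollary}\label{cor:main}
\mlufl{} has a deterministic polynomial-time $\max\{1,\ln m\}$-approximation algorithm.
\end{corollary}
\begin{proof}
Fix $b$ with $\ln b\ge6\cdot10^5$. If $m<b$, solve the instance exactly by enumerating all assignments of the clients and all orders of the facilities used. If $m\ge b$, then $K\le2\ln m/\ln b$, and all three coefficients in Theorem~\ref{thm:main} are at most $\ln m$.
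\end{proof}

\paragraph{Inapproximability of \mlufl.}
The matching lower bound follows from known results. For every fixed $\e>0$, it is NP-hard to approximate set cover with $m$ elements within $(1-\e)\ln m$~\cite{DS}. As noted in~\cite{CS}, set cover embeds in \mlufl{} even with unit travel times. Make each set a facility of cost $W=\lceil mn/\e\rceil$ and each element a client, with $c_{ij}=0$ if $j\in i$ and $c_{ij}=\infty$ otherwise. A cover of size $k$ gives a solution of cost at most $Wk+mn\le(1+\e)Wk$. So ratio $(1-\e)\ln m$ for \mlufl{} would give ratio $(1-\e^2)\ln m$ for set cover.

The coefficient of $L^*$ is also close to the best possible. By the reduction from \gst{} to \mgl{} in~\cite{CS} and the hardness result of~\cite{HK}, it cannot be $O(\log^{1-\e}m)$ unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\operatorname{polylog}n})$.

\section{Prize-collecting routes via history search}\label{sec:search}

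Let $\Sigma$ be a finite alphabet. Suppose that some words over $\Sigma$ are \emph{legal}, that the empty word is legal, and that prefixes of legal words are legal. For words $w,w'$ of the same length, let $\Delta(w,w')$ be that length minus the length of their longest common prefix. This distance satisfies the triangle inequality.

Following~\cite{BN}, a \emph{search graph} has layers $0,\dots,N$, with a single node in layer $0$. Each node in layer $t$ stores a legal word of length $t$. Whenever a node in layer $t<N$ stores $w$ and $wz$ is legal for a letter $z$, there is an arc labeled $z$ to a node in layer $t+1$ whose word $w'$ ends in $z$. The \emph{cost} of this arc is $\Delta(wz,w')$. There are no other arcs. Thus an arc may rewrite the past, but it keeps the last letter.

\begin{theorem}\label{thm:search}
Let $N,b\ge2$ be integers and $K=\lceil\log_bN\rceil$. With $(N|\Sigma|)^{O(b^2)}$ operations and legality tests, one can deterministically construct a search graph in which every path from layer $0$ has cost at most $5NK$.
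\end{theorem}

With the bound $O(N\log N)$, this is Lemma~6 of Belgi and Nutov~\cite{BN}; what we add is the dependence on $b$. We first derive Theorem~\ref{thm:pc}, and then prove Theorem~\ref{thm:search}.

\subsection{Proof of Theorem~\ref{thm:pc}}

Put $a'=a/(1-\alpha\rho)$, and let $G$ be the maximum of $g(O)-a'(O)$ over routes with at most $N$ stops. It suffices to find a route $S$ with
\begin{equation}\label{eq:goal}
a'(S)\le g(S)\qquad\text{and}\qquad g(S)\ge G/\alpha ,
\end{equation}
because then $g(S)-a(S)\ge\alpha\rho\,g(S)\ge\rho G$.

Let $G_1=\max_v\bigl(g(\{v\})-a'(v)\bigr)$. If $G_1\le0$, then $G=0$ by subadditivity, and the empty route works. Otherwise $G_1\le G\le NG_1$. We try $\hat G=2^hG_1$ for $0\le h\le\log_2N$, and return the route of largest $g$-value found. Every route found will satisfy the first condition in \eqref{eq:goal}. So it is enough to analyze a guess with $G/2\le\hat G\le G$. Put $\eta=\hat G/((10K+4)N)$.

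\paragraph{Encoding routes as words.}
As in~\cite{HY}, a stop occupies a number of letters proportional to its gain. In addition, we require each stop to pay for itself. Write $g(v\mid S)=g(S\cup\{v\})-g(S)$. Call $v$ \emph{admissible} after a route $S$ if $S$ is empty or its last stop is $\preceq v$, and
\[
g(v\mid S)\ge\max\{a'(v),\eta\}.
\]
In that case let $k=\min\{N,\lfloor g(v\mid S)/\eta\rfloor\}$. The \emph{run} of $v$ after $S$ is the word $(v,k-1)(v,k-2)\cdots(v,0)$ over $\Sigma=V\times\{0,\dots,N-1\}$. Consider the routes in which every stop is admissible after the preceding ones, and concatenate the runs of each such route. The legal words are the prefixes of these concatenations. Legality is easy to test, since runs end exactly at the letters $(v,0)$.

The stops occurring in a legal word of length $N$ form a route $S$. Adding up their gains shows that $g(S)\ge a'(S)$ and $g(S)\ge N\eta\ge G/\alpha$. We build the search graph of Theorem~\ref{thm:search} and return the route of any node in layer $N$. It remains to show that there is such a node.

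\paragraph{Reaching the last layer.}
Let $O$ attain $G$. We trace a path from layer $0$ while scanning the stops of $O$ in order.
\begin{itemize}
\item If the current word ends in $(v,x)$ with $x>0$, follow the arc labeled $(v,x-1)$.
\item Otherwise the word consists of the complete runs of a route $S$. Scan onward in $O$, \emph{skipping} stops that are not admissible after $S$. \emph{Choose} the first admissible stop, and follow the arc labeled by the first letter of its run.
\end{itemize}
Arcs keep the last letter, so the last stop of $S$ is always the stop most recently chosen. By transitivity, a stop $v$ is therefore skipped only if $g(v\mid S)<a'(v)+\eta$.

Suppose the scan exhausts $O$ before the path reaches layer $N$. Let $\mathcal W$ be the set of nonempty prefixes of the words stored along the path. An arc of cost $\delta$ adds at most $1+\delta$ new prefixes, so $|\mathcal W|\le(5K+1)N$. Call a word of $\mathcal W$ \emph{complete} if it ends in a letter $(v,0)$, and let $Y$ be the set of stops in these last letters. Then $Y$ contains every chosen stop, and every route $S$ after which a stop was skipped. By monotonicity and submodularity,
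\begin{equation}\label{eq:O}
g(O)\le g(Y)+\sum_{v\in O\setminus Y}g(v\mid Y)\le g(Y)+a'(O)+N\eta .
\end{equation}

To bound $g(Y)$, go through the complete words in order of length, adding the last stop of each. Suppose such a word ends with the run of $v$ after $S$, and that this run has length $k$. All of $S$ has already been added, so the value grows by at most $g(v\mid S)$. As $1\le k<N$, this is at most $2k\eta$. Charge $2\eta$ to each of the $k$ prefixes ending in this run. No prefix is charged twice, because a legal word has only one continuation to the end of its current run. Hence $g(Y)\le2\eta|\mathcal W|\le(10K+2)N\eta$.

Now \eqref{eq:O} gives $G\le(10K+3)N\eta<\hat G$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:search}}

We cut each word into blocks, with older blocks longer than recent ones, and give each block a \emph{name} from which its letters can be recovered. Only words with short names are extended, which keeps the graph small. (Budgets on description length also appear in~\cite{CZ,HY}.) A prefix with long names is given a small quota on the number of different outcomes that it may lead to. If it exceeds the quota, it is \emph{promoted}: its last block gets a shorter name. Competing prefixes that later reach the same outcomes are redirected to it. Promoted competitors therefore have disjoint outcomes, so there are few of them and the short names do not run out. An amortized argument bounds the cost of the redirections.

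\paragraph{Blocks.}
A \emph{block} is an interval of integers $B=(u_B,u_B+b^k]$, where $k\ge0$ and $u_B\ge0$ is a multiple of $b^k$. If $k\ge1$, its \emph{children} are the $b$ blocks of length $b^{k-1}$ inside it. The block is \emph{born} at time $\beta_B=u_B+1$ if $|B|=1$, and at time $\beta_B=u_B+2|B|$ otherwise. It is \emph{alive} at time $t$ if it has been born by time $t$ and its parent has not. We use the following facts, for times $t\le N$.
\begin{enumerate}
\item[(B1)] A child $C$ of $B$ has $\beta_C\le u_B+|B|+|B|/b\le\beta_B-|B|/2$. In particular, children are born before their parents, so the blocks alive at time $t$ partition $\{1,\dots,t\}$.
\item[(B2)] Blocks born by time $N$ lie in $\{1,\dots,N\}$ and have one of the lengths $1,b,\dots,b^{K-1}$. So their total length is at most $NK$.
\item[(B3)] If $B$ is alive at time $t$, then $u_B<t<u_B+2b|B|$. So at most $2bK$ blocks are alive at once.
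\end{enumerate}

\paragraph{Names.}
Put $\gamma=16b$, and let $Q$ be the least positive integer with $Q^K\ge(N+1)|\Sigma|(5NK+1)$. \emph{Names} are the finite formal terms generated by the four rules below. Each name $\nu$ has a \emph{height} $h(\nu)$ and a \emph{drop} $e(\nu)=\lfloor h(\nu)\rfloor$.
\[
\begin{array}{lll}
\text{name}&\text{arguments}&\text{height}\\ \hline
\mathsf L(z)& z\in\Sigma&K\\
\mathsf M(\nu_1,\dots,\nu_b)&\text{names }\nu_1,\dots,\nu_b&\sum_{i}(e(\nu_i)+2)\\
\mathsf P(e,x)&\text{integers }e\ge1\text{ and }1\le x\le Q^e\quad&\lfloor e/\gamma\rfloor\\
\mathsf T(\nu)&\text{a name }\nu&h(\nu)+1/\gamma
\end{array}
\]
To \emph{tag} $\nu$ is to replace it by $\mathsf T(\nu)$. Names of the first three kinds are \emph{untagged}. Tags will distinguish inherited names from newly issued ones.

\begin{claim}\label{cl:kraft}
Let $Z=(5Q)^\gamma$ and $\omega(\nu)=Z^{-h(\nu)-1}$. Then $\sum_\nu\omega(\nu)\le1$.
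\end{claim}
\begin{proof}
We prove the bound for terms of bounded depth, by induction on the depth. Each kind contributes at most $1/4$. The $\mathsf L$-names contribute $|\Sigma|Z^{-K-1}\le1/Z$. Since $\omega(\mathsf M(\nu_1,\dots,\nu_b))\le Z^{-1}\prod_i\omega(\nu_i)$, the $\mathsf M$-names contribute at most $1/Z$. Since $\omega(\mathsf P(e,x))\le(5Q)^{-e}$, the $\mathsf P$-names contribute at most $\sum_{e\ge1}5^{-e}=1/4$. The $\mathsf T$-names contribute at most $Z^{-1/\gamma}=1/(5Q)$.
\end{proof}

\paragraph{Records.}
A \emph{record} holds a legal word of some length $t\le N$, an integer \emph{credit} $\kappa$, and an \emph{address}. The address is a list of \emph{entries} $(B,\nu)$, one for each block alive at time $t$, from left to right. The \emph{signature} of the record is the triple $(t,\text{last letter},\kappa)$. For a prefix $A$ of an address, $e(A)$ is the sum of the drops of its names. The \emph{empty record} has the empty word, the empty address and credit $0$. There are two moves.
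\begin{itemize}
\item \emph{Extension by a letter $z$} is allowed if $t<N$, the address has total drop at most $K$, and the longer word is legal. It creates a new record from a copy of the old one. First \emph{append} $z$ to the word and $(\{t+1\},\mathsf L(z))$ to the address. Then, for each block $B$ with $|B|>1$ born at time $t+1$, in order of length, perform a \emph{merge}: replace the entries of its children, with names $\nu_1,\dots,\nu_b$, by $(B,\mathsf M(\nu_1,\dots,\nu_b))$, and tag all later entries. The credit is unchanged.
\item \emph{Promotion of an entry} $(B,\nu)$ is allowed if $e=e(\nu)\ge1$. It changes the record in place. Replace $\nu$ by a name $\mathsf P(e,x)$, tag all later entries, and add $t-u_B$ to the credit. The word is unchanged, and the drop of the entry falls to $\lfloor e/\gamma\rfloor\le e-1$.
\end{itemize}

\begin{lemma}\label{lem:credit}
A record obtained from the empty record by allowed moves has credit $\kappa\le5NK$.
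\end{lemma}
\begin{proof}
Fix the sequence of moves. All sums over $B$ range over the blocks born during it. Let $e_B$ be the drop of $B$ when its entry is created, and let $y_B$ be the number of tags that raise its drop. If $B$ is alive at time $t$ and the sequence extends the word from length $t$ to $t+1$, let $e_B(t)$ be its drop just before that extension. Put $H_B=\sum_te_B(t)$ and $X=\sum_B|B|y_B$. The condition on extensions gives $\sum_BH_B\le NK$.

\emph{Tags.} The height of an entry is an integer when it is created and after each promotion. So $B$ is tagged at least $\gamma y_B$ times. A promotion tags blocks of total length at most the credit that it adds. The merge creating $B$ tags blocks of total length $|B|$. By (B2),
\begin{equation}\label{eq:tags}
\gamma X\le\kappa+NK .
\end{equation}

\emph{Initial drops.} Let $C$ be a child of $B$, with drop $e'_C$ when it is merged. Then $e'_C\le e_C(t)+y_C$ for $\beta_C\le t<\beta_B$. There are at least $|B|/2$ such times by (B1), so $|B|e'_C\le2H_C+b|C|y_C$. We have $e_B=\sum_C(e'_C+2)$ if $|B|>1$, and $e_B=K$ if $|B|=1$. Summing over $B$,
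\begin{equation}\label{eq:init}
\sum_B|B|e_B\le(2NK+bX+2bNK)+NK=(2b+3)NK+bX .
\end{equation}

\emph{Promotions.} Suppose $B$ is promoted $s$ times, at word lengths $t_1,\dots,t_s$. The first promotion divides the drop by at least $\gamma$, and each later one lowers it by at least $1$. Hence $s\le1+e_B/\gamma+y_B$. Similarly, at most $e_B(t)+y_B$ of the $t_i$ exceed $t$. Summing this over $t$ and using (B3) gives $\sum_i(t_i-\beta_B)\le H_B+2b|B|y_B$. Since $\beta_B-u_B\le2|B|$, these promotions add credit
\[
\sum_i(t_i-u_B)\le2|B|\bigl(1+e_B/\gamma+y_B\bigr)+H_B+2b|B|y_B .
\]
Sum over $B$, and use \eqref{eq:init} with $\gamma=16b$ and $b\ge2$:
\[
\kappa\le3NK+\frac{(2b+3)NK+bX}{8b}+(2b+2)X\le\tfrac72NK+4bX .
\]
By \eqref{eq:tags}, $4bX\le(\kappa+NK)/4$. Therefore $\kappa\le5NK$.
\end{proof}

\paragraph{The construction.}
Order entries by increasing block length, then by \emph{decreasing} drop, and then by any fixed, efficiently computable order on names. Order addresses lexicographically, with a proper prefix preceding its extensions. The addresses with a given prefix form an interval in this order. Two nonempty address prefixes are \emph{siblings} if they differ only in their last names, and these names have the same drop. The \emph{quota} of a prefix $A$ is $Q^{K-e(A)}$, which may be less than $1$.

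\medskip\hrule
\begin{algorithm}\label{alg:sweep}
Start with the empty record, marked \emph{pending}. While there are pending records, take one with the least address, call it $R$, remove its mark, and process it as follows.
\begin{enumerate}
\item[S1.] (\textbf{Redirect}) Suppose some prefix of the address of $R$ has a sibling $A'$ that has been promoted in step S3, and some record $R'$ was registered at $A'$ with the signature that $R$ now has. Then point $R$ to $R'$ and end the iteration.
\item[S2.] (\textbf{Register}) Register $R$, with its current signature, at every prefix of its address, including the empty prefix and the whole address. Let $U(A)$ be the set of signatures registered at $A$ so far. Registrations are never altered.
\item[S3.] (\textbf{Promote}) Suppose $|U(A)|$ exceeds the quota of $A$ for one of these prefixes. Take the shortest such $A$. Let $e$ be the drop of its last name, and let $x$ be one more than the number of its siblings already promoted. \emph{Promote $A$}: in every record whose current address begins with $A$, promote the last entry of $A$ using the name $\mathsf P(e,x)$. Mark all these records pending, and end the iteration.
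\item[S4.] (\textbf{Accept}) Otherwise accept $R$. If its word is shorter than $N$, create its extension by every legal next letter, and mark these new records pending.
\end{enumerate}
\end{algorithm}
\hrule\medskip

\paragraph{Analysis.}
We show in turn that the algorithm sweeps through the addresses in order, that its moves are allowed, and that addresses determine words. The size and cost bounds then follow.

\begin{claim}\label{cl:sweep}
The addresses processed form a nondecreasing sequence. So the iterations whose address begins with a given $A$ are consecutive. If $A$ is promoted, this happens in the last of these iterations, and the promotion applies to every record registered at $A$.
\end{claim}
\begin{proof}
An extension without merges lengthens the address. With merges, the first changed entry has a longer block than before. Promoting $A$ lowers the drop of its last entry, so it moves all affected records beyond the interval of $A$. Thus every record marked pending in an iteration has a larger address than the one being processed. This proves the first two assertions.

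After $A$ is promoted, all pending records lie beyond its interval, so no later iteration begins with $A$. For the same reason, no proper prefix of $A$ is promoted between a registration at $A$ and the promotion of $A$. Any promotion in between is therefore of a prefix that extends $A$, and the address of the registered record still begins with $A$.
\end{proof}

\begin{lemma}\label{lem:valid}
Every move made by Algorithm~\ref{alg:sweep} is allowed. In particular, in step S3 the prefix $A$ is nonempty, $e\ge1$, and $x\le Q^e$. Every accepted address has total drop at most $K$.
\end{lemma}
\begin{proof}
We use induction on the iterations. In step S4, the whole address $A$ satisfies $1\le|U(A)|\le Q^{K-e(A)}$, so $e(A)\le K$.

Consider step S3. By Lemma~\ref{lem:credit}, at most $Q^K$ signatures have occurred, so $A$ is nonempty. Let $A^-$ be $A$ without its last entry, and let $q$ be the quota of $A^-$. Since $A$ is shortest,
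\[
q/Q^{e}<|U(A)|\le|U(A^-)|\le q .
\]
So $e\ge1$. Let $A_1,\dots,A_x=A$ be $A$ and its previously promoted siblings, in order of promotion. For $i<i'$, Claim~\ref{cl:sweep} shows that all registrations at $A_{i'}$ come after the promotion of $A_i$, when $U(A_i)$ is final. A record registered at $A_{i'}$ was not redirected in step S1, so its signature is outside $U(A_i)$. Thus $U(A_1),\dots,U(A_x)$ are disjoint subsets of $U(A^-)$, each of size more than $q/Q^e$. Hence $x<Q^e$.
\end{proof}

Call appends, merges and promotions of entries \emph{operations}. A \emph{snapshot} is the empty record, or a record as it stands just after an operation. Every snapshot other than the empty record has a \emph{predecessor}, to which that operation was applied.

\begin{lemma}\label{lem:decode}
If the addresses of two snapshots have a common prefix $A$, then their words agree on the blocks of $A$. Moreover, distinct snapshots have distinct addresses.
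\end{lemma}
\begin{proof}
Each operation writes an untagged name in one entry, leaves the earlier entries alone, and tags all later entries. Let $A$ be a prefix with $k\ge1$ entries of the address of a snapshot. Among the operations leading to this snapshot, take the last that wrote in one of the first $k$ entries. The address began with $A$ immediately afterwards, so the entry written is the last untagged entry of $A$.

We can undo this operation knowing only $A$. Remove one tag from each later entry of $A$, and treat the written entry as follows.
\begin{itemize}
\item If its name is $\mathsf L(z)$, it is the last entry of $A$, and its letter is $z$. Delete it.
\item If its name is $\mathsf M(\nu_1,\dots,\nu_b)$, restore the children with these names.
\item If its name is $\mathsf P(e,x)$, then its block, the preceding entries and $e$ identify a class of siblings. Restore the last name of the $x$-th prefix promoted in that class.
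\end{itemize}
The result $A^\flat$ depends only on $A$, and it is a prefix of the address just before the operation. It covers the same positions as $A$, apart from one known letter in the first case. So two snapshots sharing $A$ descend from earlier snapshots sharing $A^\flat$. Operations never change existing letters, so the first assertion follows by induction on the number of operations.

If $A$ is the whole address of both snapshots, the same argument shows that they arise by the same operation from predecessors with address $A^\flat$. These coincide by induction. No operation is applied twice to the same snapshot, since a record is processed again only after a promotion has changed it. So the two snapshots coincide.
\end{proof}

\begin{lemma}\label{lem:size}
Algorithm~\ref{alg:sweep} terminates after $(N|\Sigma|)^{O(b^2)}$ elementary steps and legality tests.
\end{lemma}
\begin{proof}
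Fix a length $t$, at which $k\le2bK$ blocks are alive. An accepted address with names $\nu_1,\dots,\nu_k$ has total drop at most $K$, so $\prod_i\omega(\nu_i)\ge Z^{-K-2k}$. By Claim~\ref{cl:kraft}, these products sum to at most $1$. By Lemma~\ref{lem:decode}, no address is accepted twice. So step S4 is reached at most $(N+1)Z^{(4b+1)K}$ times.

By the choice of $Q$, we have $(5Q)^K\le10^K(N+1)|\Sigma|(5NK+1)=(N|\Sigma|)^{O(1)}$. Hence the number of acceptances, and with it the number of records, is $(N|\Sigma|)^{O(b^2)}$. Each promotion raises the credit, so each record is processed at most $5NK+1$ times. An address results from $O(NK)$ operations and has polynomial size. Each iteration takes time polynomial in the data stored so far.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
When the algorithm ends, every record has been either redirected or accepted in its last processing, and has not changed since. Keep only the pointer or the extensions made in that last processing. Write $w(R)$ for the word of $R$, and $\kappa(R)$ for its final credit.

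Suppose $R$ has length $t$ and points to $R'$. Let $A'$ be the promoted sibling used in step S1, and let $B$ be its last block. The record $R'$ was registered at $A'$ with the signature of $R$. So it has the same length and last letter as $R$, and its credit at that time was $\kappa(R)$. By Claim~\ref{cl:sweep}, it then gained $t-u_B\ge1$ when $A'$ was promoted. By Lemma~\ref{lem:decode}, the two words agree on their first $u_B$ letters. Therefore
\begin{equation}\label{eq:pointer}
\Delta\bigl(w(R),w(R')\bigr)\le t-u_B\le\kappa(R')-\kappa(R).
\end{equation}
Credits strictly increase along pointers, so every chain of pointers ends at an accepted record.

The nodes of the search graph are the records accepted in their last processing. The empty record is one of them. For a node $R$ in a layer below $N$ and a legal next letter $z$, start at the extension of $R$ by $z$, and follow pointers to a node $R''$. This is the head of the arc labeled $z$, and its word ends in $z$. The extension has final credit at least $\kappa(R)$. By \eqref{eq:pointer} and the triangle inequality, the arc costs at most $\kappa(R'')-\kappa(R)$.

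These bounds telescope along any path, and Lemma~\ref{lem:credit} bounds the total by $5NK$. Lemma~\ref{lem:size} gives the running time.
\end{proof}

\section{Extensions}\label{sec:ext}

The same method applies to several of the generalizations studied in~\cite{CS}. Throughout, $p\ge1$ is a fixed integer.

\paragraph{Latency functions of bounded growth.}
Let client $j$ pay $\lambda_j(t_j)$ in place of $t_j$. We assume that each $\lambda_j$ is nonnegative, nondecreasing and computable in polynomial time, and that $\lambda_j(xt)\le x^p\lambda_j(t)$ for $x\ge1$. Now $L^*$ is the sum of these payments in the reference solution. For a common convex function, the ratio in~\cite{CS} is $O(\max\{(p\log^2n)^p,\,p\log n\log m\})$.

\begin{theorem}\label{thm:growth}
For every fixed $b\ge2$, one can find in polynomial time a solution of cost at most $\max\{2,\ln m\}F^*+C^*+(\xi K)^pL^*$, where $\xi=O(p^2)$ does not depend on $b$.
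\end{theorem}
\begin{proof}
We list the changes to Algorithm~\ref{alg:main}. Put $q=2p+1$, $\ell_0=4q^2\alpha$ and $\mu_\ell=(\ell_0/\ell)^q$. Define $\rho_\ell$, $\sigma_\ell$ and $\ell_1$ from these as before; then $\rho_\ell\le q/(\ell+1)$. Replace the terms $16m\tau$ and $8\sigma_\ell\tau$ by their $\lambda_j$-values. Let $\ell_2\ge\ell_1$ be least with $\mu_{\ell_2}\le m^{-p}$, and start step A2 at $\ell_2-1$. In the extra rounds $\ell\ge\ell_1$, add $f'_i$ to each offer and apply Theorem~\ref{thm:pc} with zero stop costs. A client assigned in such a round pays for its facility through its price, as on a private route.

The proof of Lemma~\ref{lem:round} gives \eqref{eq:round} with $(24\sigma_\ell)^p$ in place of $24\sigma_\ell$. In an extra round, the term $f'(S_\ell)$ is absent, and the last term becomes $(\mu_\ell-\mu_{\ell+1})mF_0/3$. The initial prices satisfy $\mu_{\ell_2}\Pi_{\ell_2}\le\mu_{\ell_2}(mF_0/3+C^*)+48^pL^*$.

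Sum these inequalities. The terms in $F_0$ total $\mu_{\ell_1}mF_0/3\le F_0$, and the coefficient of $C^*$ is $1$. As in Lemma~\ref{lem:sums}, the coefficient of $F_1$ is zero or at most $\ln(m/3)+q/\ell_0+2\alpha q^2/\ell_0\le\ln m$. Since $\sigma_\ell\le4\ell^2/\ell_0$, the coefficient of $L^*$ is at most
\[
48^p+q\,96^p\ell_0^{\,p+1}\sum_{\ell\ge\ell_0}\ell^{-2}\le48^p+2q(96\ell_0)^p=O(p^2K)^p .
\]
Adding $F_0$ for the facilities of $I$ completes the proof.
\end{proof}

The case $p=1$ includes concave functions and client-specific weights. In this case, the proof of Corollary~\ref{cor:main}, with a sufficiently large constant $b$, again gives ratio $\max\{1,\ln m\}$.

\paragraph{Higher $\mathcal L_p$-norms.}
In $\mathcal L_p$-\mlufl, the latency cost is $\|t\|_p=(\sum_jt_j^p)^{1/p}$. The ratio in~\cite{CS} is $O(p\log n\max\{\log n,\log m\})$.

\begin{corollary}
$\mathcal L_p$-\mlufl{} has a deterministic polynomial-time $\max\{1,\ln m\}$-approximation algorithm.
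\end{corollary}
\begin{proof}
Let $t^*$ be the latency vector of an optimal solution. To cover the case $t^*=0$, run Algorithm~\ref{alg:main} on the facilities at distance $0$ from $r$, if that instance is feasible. Otherwise $1\le\|t^*\|_p\le mNd_{\max}$. So among polynomially many powers of two there is a $\theta$ with $\xi K\|t^*\|_p\le\theta\le2\xi K\|t^*\|_p$. For each candidate $\theta$, apply Theorem~\ref{thm:growth} with $\lambda_j(t)=\theta^{1-p}t^p$, and keep the best solution overall.

Every vector $t$ satisfies $\|t\|_p\le\theta+\theta^{1-p}\|t\|_p^p$. So for the right $\theta$, the cost is at most
\[
\max\{2,\ln m\}F^*+C^*+2\theta\le\max\{2,\ln m\}F^*+C^*+4\xi K\|t^*\|_p .
\]
Take $\ln b\ge\max\{2,8\xi\}$, and finish as in Corollary~\ref{cor:main}.
\end{proof}

\paragraph{$k$-route \mlufl.}
Suppose that $k$ vehicles leave $r$ simultaneously, with no bound on the lengths of their paths. We may assume $k\le N$. Add a vehicle index to each stop. Let $v\preceq v'$ if $v$ has the smaller index, or if the indices agree and the earlier condition holds. This relation is transitive, so Theorem~\ref{thm:pc} applies unchanged. Claims~\ref{cl:ref} and~\ref{cl:mix} apply to each vehicle separately, and the reference paths together form one route with at most $N$ stops. When $m<b$, we also enumerate the division of the facilities among the vehicles. All the approximation guarantees above therefore hold for every $k$, even when $k$ is part of the input.

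\end{document}
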